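# Gaussian fluctuations of optimal multiple sequence alignments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal global alignment score of $m\ge2$ independent stationary sequences whose column scores depend smoothly on the underlying innovations. For every positive limiting ratio of the lengths, the score equals its first-order limit plus one sum of stationary martingale differences per sequence, up to an error $o(n^{1/2})$ in $\mathcal L^2$, where $n$ is the total length. Hence the score is asymptotically normal, its variance divided by $n$ converges, and its mean is within $o(n^{1/2})$ of the first-order limit. We assume neither a lower bound on the variance nor any regularity of the limit shape. For arbitrary bounded scores the mean converges at the rate $O(n^{1/2})$, which is sharp in that class. Weighted common subsequences and sum-of-pairs alignments are given as examples.

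*AMS subject classifications.* Primary 60F05, 60K35; secondary 60C05, 62E20.

*Key words and phrases.* Central limit theorem, common subsequences, martingale approximation, multiple alignment, superadditivity.

## 1. Introduction

Optimal alignment is a standard way of comparing sequences, and its behavior on random input has been studied for fifty years; see, for example, [2, 5, 7, 21, 22]. Let $(X_{k,i})_{i\in\mathbb Z}$, $k=1,\dots,m$, be independent stationary sequences of letters. An alignment of their initial segments of lengths $v=(v_1,\dots,v_m)$ is a lattice path $\pi$ from $0$ to $v$ whose steps are indicator vectors $e_A$ of nonempty sets $A\subseteq\{1,\dots,m\}$. The step from $w-e_A$ to $w$ is a column that holds the letters $X_{k,w_k}$, $k\in A$, and has gaps elsewhere. The object of this paper is the optimal score
$$
F(v)=\max_\pi S(\pi),\qquad S(\pi)=\sum_{(w-e_A,\,w)\in\pi}s_A\big((X_{k,w_k})_{k\in A}\big),\tag{1.1}
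$$
where the $s_A$ are given column scores. The length of the longest common subsequence (LCS) is the best known special case.

By superadditivity, $EF(v)$ is approximated to first order by a concave function $\gamma(v)$, the limit shape. The main open question is the limit law of $F(v)-\gamma(v)$. For the LCS of two words of length $n$, Steele [21] proved that the variance is $O(n)$, and Waterman [22] conjectured that it grows linearly. Linear lower bounds are known for certain biased letter distributions; see [13]. Houdré and Işlak [11] gave a central limit theorem under a variance lower bound, and Gong, Houdré and Işlak [9] treated several words over a finite alphabet under a hypothesis of the same kind. These theorems center at the mean and scale by the standard deviation. They do not show that the variance divided by $n$ converges. Nor can they be centered at $\gamma$, since the bound of Alexander [2] on $\gamma(v)-EF(v)$ is of order $(n\log n)^{1/2}$; see also [3, 14, 19].

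We settle these questions for smooth column scores, for any number of sequences and any positive ratios of lengths. Section 3.1 removes the logarithm from Alexander's bound for all bounded scores. Section 3.2 shows that, for smooth scores, $F(v)-\gamma(v)$ is a sum of stationary martingale differences up to a negligible error. This yields a central limit theorem centered at $\gamma(v)$ and the convergence of the normalized variance. Section 3.3 gives a condition for the limiting variance to be positive. Differentiability and strict convexity of limit shapes have recently been proved for some planar percolation models [12, 17]. Our argument needs neither property and does not use planarity.

The smoothness assumption is a real restriction. It allows words over a finite alphabet in which an arbitrarily small fraction of the letters carry a reduced, continuously varying weight; see Section 4. It excludes the unweighted LCS, for which we obtain only the rate of Section 3.1. Thus our central limit theorem and those of [9, 11] do not contain one another.

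The difficulty is that nearly optimal alignments might come in several macroscopic types that react differently to the letters. The score would then behave like a maximum of several Gaussian variables. As in Hauser and Matzinger [10] and Bates [4], we describe the possible types by the subgradients of the limit under changes of the score. We show that each extreme type can be realized between fixed endpoints with a loss of only $o(n^{1/2})$. If two such types reacted differently, one could run them in the better of the two possible orders and beat $\gamma$. This last comparison is a version of the rounding argument of Aizenman and Wehr [1]. Chatterjee [6] proved a central limit theorem for the random field Ising model that likewise needs no decay of correlations. All proofs are collected in the Appendix.

## 2. Model assumptions

For $v\in\mathbb R^m$ let $|v|=\sum_k|v_k|$. Inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the $\mathcal L^2$ norm. Let $\varepsilon_{k,i}$, $1\le k\le m$, $i\in\mathbb Z$, be independent standard normal innovations. We use the following conditions.

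- **(A1)** Finite dependence: $X_{k,i}=\chi_k(\varepsilon_{k,i-r},\dots,\varepsilon_{k,i})$ for some $r\ge0$ and measurable maps $\chi_k$.
- **(A2)** Boundedness: each $s_A$ is bounded and measurable.
- **(A3)** Smoothness: each $s_A((X_{k,0})_{k\in A})$ is a $\mathcal C^2$ function of the innovations, with bounded first and second derivatives.

The sequences may have different laws. Under (A1) and (A2) alone, $r=0$ covers independent letters with arbitrary distributions on a finite alphabet or a Euclidean space.

For integer vectors $u\le v$, let $F(u,v)$ be the maximal score of a path from $u$ to $v$, so that $F(v)=F(0,v)$. Real arguments are rounded down coordinatewise. Then $F(u,w)\ge F(u,v)+F(v,w)$ for $u\le v\le w$. Adding or removing a letter changes the optimal score by a bounded amount. Hence
$$
\gamma(v)=\lim_{n\to\infty}n^{-1}EF(nv),\qquad v\ge0,
$$
exists and is concave, positively homogeneous and Lipschitz.

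For a function $g$ of the sequence $(\varepsilon_{k,j})_j$, we write $g\circ\theta^i$ for the same function of $(\varepsilon_{k,i+j})_j$.

## 3. Main results

### 3.1. Convergence rate of the mean

**Theorem 3.1.** *Assume* (A1) *and* (A2). *There is a constant $K$ such that, for all integer vectors $v\ge0$,*
$$
0\le\gamma(v)-EF(v)\le K|v|^{1/2}.
$$

The order $|v|^{1/2}$ cannot be improved in this generality. Take two words of length $n$, one uniform on $\{0,1\}^n$ and the other uniform on $\{0,2\}^n$. Their LCS is the minimum of two independent binomial variables. Its mean falls short of $n/2$ by order $n^{1/2}$, and its limit law is not normal. This example also shows that (A3) cannot simply be dropped from the next theorem.

### 3.2. Martingale approximation and asymptotic normality

**Theorem 3.2.** *Assume* (A1)–(A3), *and let $z\in(0,\infty)^m$ with $|z|=1$. There are functions $g_k=g_k(\dots,\varepsilon_{k,-1},\varepsilon_{k,0})\in\mathcal L^2$, depending on $z$, such that $E(g_k\mid\varepsilon_{k,i},\,i<0)=0$ and the following holds. If $v=v_n$ are integer vectors with $|v|\to\infty$ and $v/|v|\to z$, then*
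$$
\Big\|F(v)-\gamma(v)-\sum_{k=1}^m\sum_{i=1}^{v_k}g_k\circ\theta^i\Big\|=o(|v|^{1/2}).\tag{3.1}
$$
*In particular, with $\sigma^2(z)=\sum_kz_k\|g_k\|^2$,*
$$
\frac{F(v)-\gamma(v)}{|v|^{1/2}}\Rightarrow N\{0,\sigma^2(z)\},\qquad
\frac{\operatorname{var}F(v)}{|v|}\to\sigma^2(z),\qquad
\frac{\gamma(v)-EF(v)}{|v|^{1/2}}\to0 .
$$

No term in the approximation (3.1) involves two different sequences. The interaction between the sequences determines $\gamma$ and the functions $g_k$, but it contributes no fluctuation of its own on the scale $|v|^{1/2}$.

### 3.3. Positivity of the variance

Adding a constant score for each letter changes $F(v)$ by a deterministic amount. Constant gap penalties can therefore be normalized so that a column with a single letter scores zero. The next result applies when each sequence has a letter value that is never worth aligning.

**Proposition 3.1.** *Assume* (A1)–(A3) *with $r=0$, and $s_{\{k\}}=0$ for all $k$. Suppose that for each $k$ there is $x_k\in\mathbb R$ such that $s_A\le s_{A\setminus\{k\}}$ whenever $k\in A$, $|A|\ge2$ and the letter from sequence $k$ is $\chi_k(x_k)$. If some column score is positive with positive probability, then $\sigma^2(z)>0$ for every $z$ as in Theorem 3.2.*

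## 4. Examples

### 4.1. Weighted common subsequences

Consider $m$ words with independent letters from a finite alphabet, where the letter $a$ has probability $p_a>0$. Partition $\mathbb R$ into intervals $I_a$ of Gaussian measure $p_a$. Let $\omega:\mathbb R\to[0,1]$ be a nonzero $\mathcal C^2$ function with bounded first and second derivatives that vanishes near the finite endpoints of these intervals. Position $i$ of word $k$ carries the letter $a$ if $\varepsilon_{k,i}\in I_a$, and it has the weight $\omega(\varepsilon_{k,i})$. A column of $m$ equal letters scores the product of their weights, and all other columns score zero. Thus
$$
s_{\{1,\dots,m\}}=\sum_a\prod_{k=1}^m(\omega\mathbf 1_{I_a})(\varepsilon_{k,0}).
$$
Theorem 3.2 and Proposition 3.1 apply, so the heaviest common subsequence has a nondegenerate normal limit for all positive length ratios. The weights may equal $1$ with probability as close to one as we wish. The excluded choice $\omega\equiv1$ is the ordinary LCS.

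### 4.2. Sum-of-pairs alignment

Let the $X_{k,i}$ be real Gaussian moving averages of finite order. Let $h$ be a bounded $\mathcal C^2$ similarity function with bounded first and second derivatives, and let $c$ be a gap penalty. The sum-of-pairs score [5] is
$$
s_A\big((x_k)_{k\in A}\big)=\sum_{k,l\in A,\ k<l}h(x_k,x_l)-c\,|A|\,(m-|A|).
$$
Conditions (A1)–(A3) hold, so Theorem 3.2 applies for every $c$. For $m=2$ this is the global alignment score of [16] with a linear gap penalty.

## Appendix

We shall need to vary the scores. A *scheme* is a family $s=(s_A)$ in which $s_A$ is a bounded measurable function of finitely many $\varepsilon_{k,i}$, $k\in A$, $i\in\mathbb Z$. The step from $w-e_A$ to $w$ scores $s_A$ evaluated at $(\varepsilon_{k,w_k+i})$. The *range* of a scheme is the largest $|i|$ that occurs. Let $\operatorname{osc}_{k,i}$ be the largest change of a function when only $\varepsilon_{k,i}$ is altered, and let $\partial_{k,i}$ be the derivative in $\varepsilon_{k,i}$. Put
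$$
\mathcal N_0(s)=\sum_A\Big\{\sup|s_A|+\sum_{k,i}(1+|i|)\operatorname{osc}_{k,i}s_A\Big\},\qquad
\mathcal N_1(s)=\sum_A\sum_{k,i}\sup|\partial_{k,i}s_A|.
$$
Constants $C$ depend only on $m$ and on a bound for $\mathcal N_0$, and also on a bound for $\mathcal N_1$ where derivatives occur. Write
$$
\mu(v)=EF(v),\qquad a(v)=\gamma(v)-\mu(v),\qquad \bar F=F-EF .
$$
We begin with four elementary facts.

**(F1)** The function $F(u,v)$ is $C$-Lipschitz in integer endpoints. For real arguments it follows that $|EF(u,v)-\mu(v-u)|\le C$, $\mu(u+v)\ge\mu(u)+\mu(v)-C$ and $a\ge-C$. At integer points $a\ge0$.

**(F2)** Altering $\varepsilon_{k,i}$ changes the score of every path in the box $[u,v]$ by at most
$$
c_{k,i}=\sum_{\lfloor u_k\rfloor<j\le\lfloor v_k\rfloor}\ \sum_A\operatorname{osc}_{k,i-j}s_A ,
$$
and $\sum c_{k,i}^2\le C(1+|v-u|)$. Call $Y$ *sub-Gaussian with factor $V$* if $Ee^{t(Y-EY)}\le e^{t^2V/2}$ for all $t$. By the bounded differences inequality [15], any function with these differences, such as $F(u,v)$, is sub-Gaussian with factor $C(1+|v-u|)$.

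**(F3)** Let $[i_1,i_2]\subseteq(0,v_k]$. Let $\kappa$ shift the innovations of sequence $k$ cyclically on this interval, replacing $\varepsilon_{k,i}$ by $\varepsilon_{k,i+1}$ for $i_1\le i<i_2$ and $\varepsilon_{k,i_2}$ by $\varepsilon_{k,i_1}$. Then $|F(v)\circ\kappa-F(v)|\le C$.

Indeed, take an alignment, remove letter $i_1$, relabel the letters of $(i_1,i_2]$, and insert letter $i_2$ in a column of its own. The score of a column whose $k$th letter is at distance $d$ from $\{i_1,i_2\}$ changes by at most $\sum_A\sum_{|i|\ge d}\operatorname{osc}_{k,i}s_A$. These changes sum to at most $C$. The reverse inequality is proved in the same way.

**(F4)** Let $Y_1,\dots,Y_N$ be centered and sub-Gaussian with factor $V$, and let $\iota$ be a random index with entropy $\operatorname{Ent}(\iota)$. Then $EY_\iota\le\{2V\operatorname{Ent}(\iota)\}^{1/2}$; see [20].

Indeed, with $p_j=P(\iota=j)$, Jensen's inequality gives $E(tY_\iota+\log p_\iota)\le\log\sum_jp_jEe^{tY_j}\le t^2V/2$, and we optimize over $t>0$.

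Lemmas A.1 and A.2 lead to Theorem 3.1. They follow the skeleton and convex hull method of Alexander [3]. The new point is that the skeleton is recorded only up to cells adapted to the limit shape, so that its entropy per block is bounded. Bounding paths between cells by slightly longer paths between fixed points is a familiar device in last passage percolation; see, for example, [8].

Call $(z,\lambda)$ a *supporting pair* if $z\ge0$, $|z|=1$, $\lambda\cdot z=\gamma(z)$ and $\lambda\cdot v\ge\gamma(v)$ for all $v\ge0$. For such a pair put
$$
B(v)=\lambda\cdot v-\gamma(v),\qquad b(v)=B(v)+a(v),\qquad G(u,v)=F(u,v)-\lambda\cdot(v-u).
$$
The function $B$ is nonnegative, convex and homogeneous, and $B(z)=0$. In Lemmas A.1–A.3 the sequences with $z_k=0$ play no role, and we discard them. Then $z$ is an interior point. So a supporting $\lambda$ exists, and it satisfies $|\lambda|\le C$ because $\gamma$ is Lipschitz.

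Let $0<\eta\le1/(2m)$, $\ell\ge1/\eta$ and $\tau=m\eta\ell$. On the hyperplane $\{w:\sum_kw_k=0\}$, let $f$ be the gauge of the convex body
$$
\mathcal D=\{w:\ \ell z+w\ge0,\ B(\ell z+w)\le\ell^{1/2}\},
$$
and define the norm $|w|_*=\max\{f(w),f(-w)\}$. By homogeneity,
$$
|w|_*\le t\quad\Longrightarrow\quad t\ell z+w\ge0\ \text{ and }\ B(t\ell z+w)\le t\ell^{1/2}.\tag{A.1}
$$
By Auerbach's lemma there is a basis $h_1,\dots,h_d$ of unit vectors for $|\cdot|_*$ whose coordinate functionals also have norm one. Let $Q=\{\sum_it_ih_i:0\le t_i<\eta\}$ and
$$
Y^-(q)=\sup_{w\in Q}\{-G(q-\tau z,q+w)\},\qquad Y^+(q)=\sup_{w\in Q}\{-G(q+w,q+\tau z)\}.
$$
By (A.1), $q-\tau z\le q+w\le q+\tau z$ for $w\in Q$. Hence $Y^\pm(q)$ are well defined, and they are sub-Gaussian with factor $C\tau$.

Let $J\ge1$ be an integer. Take an optimal path from $0$ to $\lfloor J\ell z\rfloor$ and interpolate it linearly. For $0<j<J$ let $u_j$ be its point with $|u_j|=j\ell$, and put $u_0=0$, $u_J=J\ell z$. Define the *skeleton* $(q_j)$ by
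$$
u_j\in q_j+Q,\qquad q_j\in j\ell z+\eta(\mathbb Zh_1+\dots+\mathbb Zh_d).
$$
Then $q_0=0$ and $q_J=J\ell z$. Put $W_j=q_j-q_{j-1}-\ell z$ and $V_j=(\ell+2\tau)z+W_j$. We have $\sum_jW_j=0$, $V_j\ge0$ and $\ell\le|V_j|\le2\ell$. By (F1) and superadditivity,
$$
\begin{aligned}
G(0,J\ell z)&\le\sum_{j=1}^JG(u_{j-1},u_j)+CJ\\
&\le\sum_{j=1}^J\big\{G(q_{j-1}-\tau z,q_j+\tau z)+Y^-(q_{j-1})+Y^+(q_j)\big\}+CJ .
\end{aligned}\tag{A.2}
$$

**Lemma A.1.** *Suppose that $K\ge1$ and $a(v)\le K(1+|v|)^{1/2}$ for $|v|\le\ell$. Then* (i) $EY^\pm(q)\le CK\tau^{1/2}$ *for every $q$; and* (ii) *if $I$ is uniform on $\{1,\dots,J\}$ and independent of the innovations,*
$$
\frac{Eb(V_I)}{\ell^{1/2}}+E|W_I|_*\le C\Big\{\frac{a(J\ell z)_+}{J\ell^{1/2}}+K\eta^{1/2}+\log^{1/2}(1/\eta)\Big\}.
$$

*Proof.* For $w\in Q$, obtain $w^{(j)}$ by rounding its coordinates in the basis $(h_i)$ down to multiples of $2^{-j}\eta$. By (A.1), the points $q+w^{(j)}-2^{-j}\tau z$, $j\ge0$, increase from $q-\tau z$ to $q+w$. The $j$th increment has length $2^{-j}\tau$ and $B$-value at most $2^{-j}m\eta\ell^{1/2}$. As $w$ varies, there are at most $2^{jm}$ choices for its pair of endpoints. By (F1), (F2) and (F4), the expected maximum of $-G$ over these pairs is at most $C(K+j^{1/2})(2^{-j}\tau)^{1/2}$, as long as $2^{-j}\tau\ge1/2$. The remaining increments have total length at most one. Summing over $j$ proves (i) for $Y^-$. The proof for $Y^+$ is the same.

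For a possible skeleton $\mathbf q$, let $R(\mathbf q)$ be the supremum of $\sum_jG(u_{j-1},u_j)$ over increasing points $u_j\in q_j+Q$ with $u_0=0$ and $u_J=J\ell z$. Up to a constant this is a maximum of path scores, so it is sub-Gaussian with factor $CJ\ell$. The second inequality in (A.2) and (i) give $ER(\mathbf q)\le-\sum_jb(V_j)+CKJ\tau^{1/2}$.

An integer-valued variable $\zeta$ has entropy at most $C\log(2+E|\zeta|)$. Thus the random skeleton has entropy at most
$$
\sum_j\operatorname{Ent}(W_j)\le J\operatorname{Ent}(W_I)\le CJ\log(2+E|W_I|_*/\eta).
$$
Let $\beta=\ell^{-1/2}Eb(V_I)$. Since $EG(0,J\ell z)=-a(J\ell z)$, (F4) yields
$$
\beta\le\frac{a(J\ell z)}{J\ell^{1/2}}+CK\eta^{1/2}+C\log^{1/2}(2+E|W_I|_*/\eta).\tag{A.3}
$$

It remains to bound $E|W_I|_*$. Let $t=\max\{2,\ell^{-1/2}B(V_I)\}$. The vector $\ell z+W_I/t$ is $V_I/t$ plus a nonnegative multiple of $z$. So $W_I/t\in\mathcal D$, that is, $f(W_I)\le t$. Since $EW_I=0$, every functional $y$ in the polar $\mathcal D^\circ$ satisfies
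$$
E|y(W_I)|=2E\,y(W_I)_+\le2Ef(W_I).
$$
The dual unit ball of $|\cdot|_*$ is the convex hull of $\mathcal D^\circ\cup(-\mathcal D^\circ)$, so the same bound holds for the coordinate functionals. Hence $E|W_I|_*\le C(1+\beta_+)$. Substituting this in (A.3) and using $C\log^{1/2}(1+\beta_+)\le\beta_+/2+C'$ proves (ii). ∎

**Lemma A.2.** *Let $V\ge0$ be a finitely supported random vector with $|V|=\ell'\in[\ell,2\ell]$ and $EV=\ell'z$. Let $n\ge\ell$, $K\ge1$, and suppose that $a(v)\le K(1+|v|)^{1/2}$ for $|v|\le n$. Then*
$$
a(nz)\le(n/\ell)\{Eb(V)+C\}+CK\ell^{1/2}.
$$

*Proof.* By Carathéodory's theorem there are values $x_1,\dots,x_{m+1}$ of $V$ and weights $\alpha_j\ge0$ with sum $n/\ell'$ such that
$$
nz=\sum_j\alpha_jx_j,\qquad\sum_j\alpha_jb(x_j)=(n/\ell')Eb(V).
$$
Let $x=\sum_j(\alpha_j-\lfloor\alpha_j\rfloor)x_j$, so that $|x|\le\min\{n,2(m+1)\ell\}$. By (F1),
$$
a(nz)=b(nz)\le\sum_j\lfloor\alpha_j\rfloor\{b(x_j)+C\}+B(x)+a(x).
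$$
Convexity gives $B(x)\le\sum_j(\alpha_j-\lfloor\alpha_j\rfloor)\{b(x_j)+C\}$, and $a(x)\le CK\ell^{1/2}$. ∎

**Proof of Theorem 3.1.** Let $K_N$ be the least $K\ge1$ such that $a(v)\le K(1+|v|)^{1/2}$ for all real $v\ge0$ with $|v|\le N$. It is finite. Take $v=nz$ with $n\le N$, and put $\ell=\delta n$ for some $0<\delta<1$. If $\eta\delta n\ge1$, apply Lemmas A.1 and A.2 and let $J\to\infty$. Since $a(J\ell z)/J\to0$, we obtain
$$
a(v)\le C\big\{K_N(\eta/\delta)^{1/2}+\delta^{-1/2}\log^{1/2}(1/\eta)+K_N\delta^{1/2}\big\}n^{1/2}+C/\delta .
$$
Choose $\delta$, and then $\eta$, so small that the coefficient of $K_Nn^{1/2}$ is at most $1/2$. For $n<1/(\eta\delta)$, $a(v)$ is bounded. Hence $K_N\le K_N/2+C$ for all $N$. This proves the theorem, with $K$ depending only on $m$ and on a bound for $\mathcal N_0$. ∎

Lemma A.3 improves the rate when the fluctuations are additive. A subscript $n$ on $F$, $G$, $B$, $a$ or $b$ refers to the $n$th scheme and its supporting pair.

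**Lemma A.3.** *Let $n\to\infty$ along a sequence, and consider schemes with bounded $\mathcal N_0$ and supporting pairs $(z_n,\lambda_n)$. Suppose that there is a random function $L$ on $\mathbb R^m$ such that*
$$
\|\bar F_n(u,v)-L(v)+L(u)\|=o(n^{1/2})\tag{A.4}
$$
*whenever $u=u_n\le v=v_n$, $|v-u|\asymp n$ and $B_n(v-u)=O(n^{1/2})$. Then $a_n(nz_n)=o(n^{1/2})$.*

*Proof.* Fix $\delta$, $\eta$ and $J$, and put $\ell=\delta n$, $z=z_n$. By Theorem 3.1, Lemma A.1(ii) and Markov's inequality, with probability at least $3/4$ the skeleton satisfies
$$
\sum_j\big\{|W_j|_*+\ell^{-1/2}B_n(V_j)\big\}\le CJ/\eta.\tag{A.5}
$$
Among such skeletons each $q_j$ takes at most $(CJ/\eta^2)^m$ values. This number does not depend on $n$, so (A.4) applies to all of these skeletons simultaneously. The values of $L$ telescope, and we get
$$
\begin{aligned}
\sum_j\bar F_n(q_{j-1}-\tau z,q_j+\tau z)={}&\bar F_n(0,J\ell z)+o_p(n^{1/2})\\
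&+\sum_j\big\{\bar F_n(q_{j-1}-\tau z,q_{j-1})+\bar F_n(q_j,q_j+\tau z)\big\}.
\end{aligned}
$$
Insert this in (A.2). The term $\bar F_n(0,J\ell z)$ cancels, so on the event (A.5),
$$
\sum_jb_n(V_j)\le a_n(J\ell z)+\sum_j\Xi_j+o_p(n^{1/2}),
$$
where
$$
\Xi_j=Y^-(q_{j-1})+Y^+(q_j)+\bar F_n(q_{j-1}-\tau z,q_{j-1})+\bar F_n(q_j,q_j+\tau z).
$$
For a fixed skeleton, each of these four terms has mean at most $C\tau^{1/2}$ and is sub-Gaussian with factor $C\tau$. The maximum of $(\Xi_j)_+$ over the skeletons satisfying (A.5) therefore has mean at most $C\{\tau\log(J/\eta)\}^{1/2}$. By Markov's inequality, for large $n$ there is a skeleton with
$$
J^{-1}\sum_jb_n(V_j)\le C(\ell/J)^{1/2}+C\{\eta\ell\log(J/\eta)\}^{1/2}+o(n^{1/2}).
$$
Apply Lemma A.2 to the uniform distribution on its vectors $V_j$. This gives
$$
\limsup_n n^{-1/2}a_n(nz_n)\le C\delta^{-1/2}\big[J^{-1/2}+\{\eta\log(J/\eta)\}^{1/2}\big]+C\delta^{1/2}.
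$$
Let $\eta\to0$, then $J\to\infty$, and then $\delta\to0$. ∎

We now assume (A3), and fix $z$ as in Theorem 3.2 and a supporting pair $(z,\lambda)$. A *local function* of sequence $k$ is a function of finitely many of its innovations. Choose a countable list $(k_j,\psi_j)$, $j\ge1$, in which $\psi_j$ is a smooth compactly supported function of finitely many innovations of sequence $k_j$. We take the list so that it is dense in $\mathcal L^1$ for every sequence and every finite window. For a path $\pi$ from $u$ to $v$ define
$$
D_j(\pi)=\sum_i(\psi_j\circ\theta^i)\,\partial_{k_j,i}S(\pi),\qquad
\Theta(\pi)=\big(v-u,D_1(\pi),D_2(\pi),\dots\big).
$$
By (A3), each coordinate of $\Theta(\pi)$ is the score of $\pi$ under a $\mathcal C^1$ scheme with finite $\mathcal N_0$ and $\mathcal N_1$. Also $|D_j(\pi)|\le C_j(v-u)_{k_j}$ for some constant $C_j$.

We identify a finitely supported vector $\phi\in\mathbb R^m\times\mathbb R^{\mathbb N}$ with the scheme whose score is $\phi\cdot\Theta(\pi)$. Let $F_\phi$ and $\gamma_\phi$ be the optimal score and the limit shape of $s+\phi$. Define
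$$
\mathcal K=\big\{\xi=(y,\zeta):\ y\ge0,\ |y|=1,\ \gamma_\phi(y)\ge\lambda\cdot y+\phi\cdot\xi\ \text{ for all }\phi\big\}.
$$
This set is closed and convex, because each $\gamma_\phi$ is continuous and concave. Taking for $\phi$ plus or minus a coordinate vector gives $|\zeta_j|\le C_jy_{k_j}$ on $\mathcal K$. Hence $\mathcal K$ is compact in the product topology. Put $M_\phi=\max_{\xi\in\mathcal K}\phi\cdot\xi$. We use Bauer's characterization of extreme points [18]: the only probability measure on $\mathcal K$ whose barycenter is an extreme point is the point mass there.

Call random paths $\pi_n$ from $0$ to $v_n$, with $|v_n|\to\infty$, *nearly optimal* if $ES(\pi_n)\ge\lambda\cdot v_n-o(|v_n|)$. For an integer $T\ge m$, cut $\pi_n$ at its first vertex with $|u|\ge jT$, for $j=1,\dots,\lfloor|v_n|/T\rfloor$. Let $\pi_{n,T}$ be one of the resulting complete blocks, chosen uniformly, and let $Z_{n,T}$ be its displacement.

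**Lemma A.4.** *Let $\pi_n$ be nearly optimal. Then:*

(i) *every limit point of $E\Theta(\pi_n)/|v_n|$ lies in $\mathcal K$;*

(ii) *$E\{\phi\cdot\Theta(\pi_n)-M_\phi|v_n|\}_+=o(|v_n|)$ for every $\phi$;*

(iii) *let $\rho_j$ be real numbers, and suppose that the relations $\zeta_j=\rho_jy_{k_j}$, $j\ge1$, hold either throughout $\mathcal K$, or at an extreme point of $\mathcal K$ to which $E\Theta(\pi_n)/|v_n|$ converges. Then for every $j$,*
$$
\lim_{T\to\infty}\limsup_{n\to\infty}T^{-1}E\big|D_j(\pi_{n,T})-\rho_j(Z_{n,T})_{k_j}\big|=0.\tag{A.6}
$$

*Proof.* Fix $\phi$ and let $J=\lfloor|v_n|/T\rfloor$. For deterministic cut points $u_j$, consider the sum
$$
\sum_{j=1}^J\{F_\phi(u_{j-1},u_j)-\gamma_\phi(u_j-u_{j-1})\}_+ .
$$
By (F1) and (F2), it has mean $O(JT^{1/2})$ and is sub-Gaussian with factor $O(JT)$. There are at most $(2T+1)^{mJ}$ sequences of cut points. By (F4), uniformly in $n$,
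$$
E\{S(\pi_{n,T})+\phi\cdot\Theta(\pi_{n,T})-\gamma_\phi(Z_{n,T})\}_+=O\{(T\log T)^{1/2}\}.\tag{A.7}
$$

In the rest of the proof $n\to\infty$ first and $T\to\infty$ afterwards. For $\phi=0$, (A.7) shows that the positive part of $S(\pi_{n,T})-\lambda\cdot Z_{n,T}$ has mean $o(T)$. By near optimality, so does the negative part. Hence, for every $\phi$,
$$
E\{\lambda\cdot Z_{n,T}+\phi\cdot\Theta(\pi_{n,T})-\gamma_\phi(Z_{n,T})\}_+=o(T).
$$
The vectors $\Theta(\pi_{n,T})/T$ lie in a fixed compact set. Using rational $\phi$ and continuity in $\phi$, we see that every iterated limit point of their laws is supported on $\mathcal K$.

The vector $\Theta$ is additive along a path, and the incomplete last block has length $O(T)$. Taking barycenters gives (i), and convexity of the positive part gives (ii). Under either hypothesis in (iii), every iterated limit law is supported on $\{\zeta_j=\rho_jy_{k_j}\}$. In the second case this follows from Bauer's characterization. This proves (A.6). ∎

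Applying (i) to optimal paths from $0$ to $\lfloor nz\rfloor$ shows that $\mathcal K$ contains a point with $y=z$.

For a finitely supported multi-index $\alpha=(\alpha_i)_{i\in\mathbb Z}$, let $H_\alpha$ be the corresponding orthonormal Hermite polynomial in the innovations of a given sequence. Let $\mathcal A$ be the set of nonzero $\alpha$ whose support has maximum $0$. Let $\mathcal H_k$ be the closed span of the $H_\alpha$, $\alpha\in\mathcal A$, for sequence $k$. If $g\in\mathcal H_k$, then $(g\circ\theta^i)_i$ is a stationary martingale difference sequence. For $g_k\in\mathcal H_k$ put
$$
L(v)=\sum_{k=1}^m\sum_{i=1}^{\lfloor v_k\rfloor}g_k\circ\theta^i,
$$
with the usual sign convention when $v_k<0$. Truncating the Hermite series of $g_k$ changes a normalized sum of these orthogonal terms by a uniformly small amount in $\mathcal L^2$. Such sums over intervals are therefore jointly asymptotically normal, by the central limit theorem for finitely dependent variables.

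**Lemma A.5.** *Let $|v_n|\to\infty$ and $v_n/|v_n|\to y$. Let $\phi_n$ have range $o(|v_n|)$ and satisfy $\mathcal N_0(\phi_n)+\mathcal N_1(\phi_n)\to0$. Suppose that paths $\pi_n$ from $0$ to $v_n$, optimal for $s+\phi_n$, satisfy* (A.6). *For each $k$ with $y_k>0$, the numbers $(\rho_j:k_j=k)$ determine an element $g_k\in\mathcal H_k$, and are determined by it. With any fixed $g_k\in\mathcal H_k$ for the other $k$,*
$$
\|\bar F_{\phi_n}(v_n)-L(v_n)\|=o(|v_n|^{1/2}).
$$

*Proof.* Write $F_n=F_{\phi_n}(v_n)$ and $v=v_n$. This is a maximum of finitely many $\mathcal C^1$ functions. Almost everywhere, its gradient is the gradient of the score of $\pi_n$ under $s+\phi_n$. Thus
$$
|\partial_{k,i}F_n|\le C,\qquad\sum_i|\partial_{k,i}F_n|\le Cv_k,\qquad|\partial_{k,i}F_n-\partial_{k,i}S(\pi_n)|\le\mathcal N_1(\phi_n).\tag{A.8}
$$

*Step 1: construction of $g_k$.* Fix $k$ with $y_k>0$ and $j$ with $k_j=k$. Let $I$ run over the consecutive complete intervals of length $N$ in $(0,v_k]$. Up to an error $O(T)$, the sum $\sum_{i\in I}(\psi_j\circ\theta^i)\partial_{k,i}S(\pi_n)$ equals the total of $D_j$ over the blocks whose letters from sequence $k$ lie in $I$. Blocks with no such letters have $D_j=0$. By (A.6) and (A.8),
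$$
\lim_{N\to\infty}\limsup_{n\to\infty}\frac1{v_k}\sum_IE\Big|\sum_{i\in I}(\psi\circ\theta^i)\,\partial_{k,i}F_n-N\rho(\psi)\Big|=0\tag{A.9}
$$
for $\psi=\psi_j$ and $\rho(\psi_j)=\rho_j$. The derivatives are bounded. So $\rho$ extends uniquely to an $\mathcal L^1$-continuous linear functional on all integrable local functions of sequence $k$, and (A.9) remains true for them.

Let $\mathbf 1_0$ be the multi-index with a single $1$ at the origin. If $\alpha_0\ge1$, Gaussian integration by parts gives
$$
E\{F_n\,H_\alpha\circ\theta^i\}=\alpha_0^{-1/2}E\{(H_{\alpha-\mathbf 1_0}\circ\theta^i)\,\partial_{k,i}F_n\}.\tag{A.10}
$$
This also holds conditionally on any set of innovations not containing $\varepsilon_{k,i}$. Therefore
$$
c(\alpha):=\alpha_0^{-1/2}\rho(H_{\alpha-\mathbf 1_0})=\lim_nv_k^{-1}\sum_{i=1}^{v_k}E\{F_n\,H_\alpha\circ\theta^i\}.
$$
The right side does not change when $\alpha$ is translated. So the numbers $c(\alpha)$, $\alpha\in\mathcal A$, determine $\rho$ on all Hermite polynomials, and hence determine $\rho$. Bessel's inequality and $\operatorname{var}F_n\le C|v|$ show that they are square summable. Put $g_k=\sum_{\alpha\in\mathcal A}c(\alpha)H_\alpha$. Truncating this series gives
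$$
\operatorname{cov}\{F_n,L(v)\}=\sum_kv_k\|g_k\|^2+o(|v|)=\|L(v)\|^2+o(|v|).
$$
It remains to show that $\operatorname{var}F_n\le\sum_kv_k\|g_k\|^2+o(|v|)$.

*Step 2: a coefficient does not depend on distant innovations.* Fix $k$ with $y_k>0$ and $\alpha\in\mathcal A$. Let $\mathcal G_{i,\alpha,R}$ be generated by all innovations except those of sequence $k$ within distance $R$ of $i+\operatorname{supp}\alpha$. We claim that
$$
\limsup_{R\to\infty}\limsup_{n\to\infty}\frac1{v_k}\sum_i\big\|E(F_n\,H_\alpha\circ\theta^i\mid\mathcal G_{i,\alpha,R})\big\|^2\le c(\alpha)^2.\tag{A.11}
$$
By (A.8) and (A.10), every term is at most $C$. Only $o(|v|)$ nonzero terms have $i\notin(0,v_k]$.

Take $N$ larger than the diameter of $\operatorname{supp}\alpha$. Group the intervals $I$ of length $N$ into consecutive segments of length $N^3$, and discard the incomplete last segment and the first interval of each segment. For a remaining $i$, let $y_i$ be the conditional expectation of $F_n\,H_\alpha\circ\theta^i$ given all innovations outside its segment. Then $|y_i|\le C$. If $R\ge N^3$, the $i$th term of (A.11) is at most $\|y_i\|^2$.

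Let $\kappa$ be the cyclic shift of the segment. It preserves the conditional law. So, when $i$ and $i+1$ are remaining indices of the segment, $y_i-y_{i+1}$ is the conditional expectation of
$$
(F_n\circ\kappa-F_n)\,H_\alpha\circ\theta^{i+1}.
$$
By (F3) and Bessel's inequality, $\sum_i(y_i-y_{i+1})^2\le C$ on each segment. If $\bar y_I$ is the average of $y_i$ over $I$, it follows that $\sum_I\sum_{i\in I}(y_i-\bar y_I)^2\le CN^2$ on each segment. This is negligible compared with its length $N^3$. By (A.9) and (A.10), the average over $I$ of $E|\bar y_I-c(\alpha)|$ tends to zero as $n\to\infty$ and then $N\to\infty$. Since the $y_i$ are bounded, (A.11) follows.

*Step 3: counting clusters.* Expand $F_n=\sum_\beta\hat F_n(\beta)H_\beta$ in the Hermite basis of all the innovations. Split the support of $\beta$ in sequence $k$ into *$R$-clusters* by cutting it at every gap larger than $R$. Let $n_{k,R}(\beta)$ be the number of these clusters, and put
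$$
U_k(R)=\sum_\beta\hat F_n(\beta)^2\,n_{k,R}(\beta).
$$
Every nonzero $\beta$ has a cluster in some sequence, so $\operatorname{var}F_n\le\sum_kU_k(R)$ for every $R$. If $|\beta|_k$ is the degree of $\beta$ in sequence $k$, then (A.8) gives
$$
\sum_\beta\hat F_n(\beta)^2|\beta|_k=\sum_i\|\partial_{k,i}F_n\|^2\le Cv_k.\tag{A.12}
$$
Hence $U_k(R)\le Cv_k$, and the sequences with $y_k=0$ contribute $o(|v|)$.

Let $y_k>0$. Given any subsequence, pass to a further one along which $U_k(R)/v_k$ has a limit $u(R)$ for every integer $R\ge1$. As $R\to\infty$, $u(R)$ decreases to a limit $u$. For $R'\ge R$, at least $2n_{k,R'}(\beta)-n_{k,R}(\beta)$ of the $R'$-clusters of $\beta$ consist of a single $R$-cluster. Let $\mathcal A_R$ be the set of $\alpha\in\mathcal A$ that form a single $R$-cluster. Sorting these clusters by their right endpoint $i$ and their pattern $\alpha$, we get
$$
2U_k(R')-U_k(R)\le\sum_{\alpha\in\mathcal A_R}\sum_i\big\|E(F_n\,H_\alpha\circ\theta^i\mid\mathcal G_{i,\alpha,R'})\big\|^2.
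$$
By (A.12), patterns of degree greater than $d_0$ contribute at most $Cv_k/d_0$. Only finitely many patterns in $\mathcal A_R$ have degree at most $d_0$. Let $n\to\infty$, then $R'\to\infty$, and then $d_0\to\infty$. By (A.11), $2u-u(R)\le\|g_k\|^2$. Letting $R\to\infty$ gives $u\le\|g_k\|^2$, which is the required variance bound. ∎

For an extreme point $\xi=(y,\zeta)$ of $\mathcal K$, put $\rho_j=\zeta_j/y_{k_j}$ if $y_{k_j}>0$, and $\rho_j=0$ otherwise. Lemma A.6 shows that $\xi$ can be realized at negligible cost.

**Lemma A.6.** *Let $\xi=(y,\zeta)$ be an extreme point of $\mathcal K$. Its numbers $\rho_j$ define functions $g_k$ as in Lemma* A.5, *where we set $g_k=0$ if $y_k=0$. There are integer vectors $x_n=ny+o(n)$, $n\ge1$, with $x_n\ge0$, such that*
$$
E\{\lambda\cdot x_n+L(x_n)-F(x_n)\}_+=o(n^{1/2}).\tag{A.13}
$$

*Proof.* Let $\mathcal U_p$, $p\ge1$, be open neighborhoods shrinking to $\xi$. By Bauer's characterization, $\xi$ is not in the closed convex hull of $\mathcal K\setminus\mathcal U_p$. Continuous linear functionals for the product topology are finitely supported. By separation there are $\phi_p$ and $\delta_p>0$ such that
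$$
\{\xi'\in\mathcal K:\ \phi_p\cdot\xi'\ge M_{\phi_p}-\delta_p\}\subseteq\mathcal U_p.\tag{A.14}
$$
Let $K$ be the constant of Theorem 3.1 for schemes with $\mathcal N_0\le\mathcal N_0(s)+1$. Fix $p$, and put
$$
t=\frac{p(p+Kp^{1/2})}{\delta_p\,n^{1/2}},\qquad
\Lambda=\max_{y'\ge0,\ |y'|=1}\{\gamma_{t\phi_p}(y')-\lambda\cdot y'\}.
$$
Let $z_{n,p}$ attain this maximum, and put $\lambda_{n,p}=\lambda+\Lambda(1,\dots,1)$. Then $(z_{n,p},\lambda_{n,p})$ is a supporting pair for $s+t\phi_p$. By the definition of $\mathcal K$, $\Lambda\ge tM_{\phi_p}$.

Call an integer vector $v\ge0$ *admissible* if
$$
n/p\le|v|\le pn,\qquad\lambda_{n,p}\cdot v-\gamma_{t\phi_p}(v)\le pn^{1/2}.
$$
Let $\pi$ be a path from $0$ to such a $v$ that is optimal for $s+t\phi_p$. For large $n$, Theorem 3.1 gives
$$
ES(\pi)+t\,\phi_p\cdot E\Theta(\pi)\ge\lambda\cdot v+tM_{\phi_p}|v|-(p+Kp^{1/2})n^{1/2}.
$$
Since $t|v|=O(n^{1/2})$, these paths are nearly optimal for $s$. Since $ES(\pi)\le\lambda\cdot v$, the choice of $t$ also gives $\phi_p\cdot E\Theta(\pi)/|v|\ge M_{\phi_p}-\delta_p$.

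Apply Lemma A.4(i), (ii) and (A.14) along arbitrary sequences of admissible vectors. We find $n_p$ such that, for $n\ge n_p$ and all admissible $v$,
$$
\frac{E\Theta(\pi)}{|v|}\in\mathcal U_p,\qquad ES(\pi)\ge\lambda\cdot v-\frac{|v|}p,\qquad
t\,E\{\phi_p\cdot\Theta(\pi)-M_{\phi_p}|v|\}_+\le\frac{n^{1/2}}p.\tag{A.15}
$$
Increasing $n_p$, we may also assume that $\mathcal N_0(t\phi_p)+\mathcal N_1(t\phi_p)\le1/p$ and that $\phi_p$ has range at most $n^{1/2}$.

Now let $p=p(n)\to\infty$ so slowly that $n\ge n_{p(n)}$ for all large $n$. This defines a sequence of schemes with optimal scores $F_n$ and supporting pairs $(z_n,\lambda_n)$. Any integer vectors $v_n\ge0$ with $|v_n|\asymp n$ and $B_n(v_n)=O(n^{1/2})$ are eventually admissible. By (A.15), their optimal paths are nearly optimal for $s$, and their normalized mean vectors converge to $\xi$. Lemmas A.4(iii) and A.5 give $\|\bar F_n(v_n)-L(v_n)\|=o(n^{1/2})$. By stationarity (A.4) holds, so Lemma A.3 gives $a_n(nz_n)=o(n^{1/2})$.

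Take $x_n=\lfloor nz_n\rfloor$. Then $B_n(x_n)=O(1)$, so $x_n=ny+o(n)$ by (A.15), and
$$
\big\|F_n(x_n)-\lambda\cdot x_n-\Lambda|x_n|-L(x_n)\big\|=o(n^{1/2}).
$$
Let $\pi$ be optimal for $F_n(x_n)$. Since $\Lambda\ge tM_{\phi_p}$,
$$
F(x_n)\ge S(\pi)\ge F_n(x_n)-\Lambda|x_n|-t\{\phi_p\cdot\Theta(\pi)-M_{\phi_p}|x_n|\}_+ .
$$
The last bound in (A.15) now gives (A.13). ∎

**Proof of Theorem 3.2.** Let $(y,\zeta)$ and $(y',\zeta')$ be extreme points of $\mathcal K$. Let $g_k,L,x_n$ and $g_k',L',x_n'$ be the objects given by Lemma A.6. A path from $0$ to $x_n+x_n'$ may pass through $x_n$ or through $x_n'$. Put
$$
P_n=L(x_n)+L'(x_n+x_n')-L'(x_n),\qquad P_n'=L'(x_n')+L(x_n+x_n')-L(x_n').
$$
By superadditivity, stationarity and (A.13),
$$
\lambda\cdot(x_n+x_n')\ge EF(x_n+x_n')\ge\lambda\cdot(x_n+x_n')+E\max(P_n,P_n')-o(n^{1/2}).
$$
Both variables are centered, so $E|P_n-P_n'|=2E\max(P_n,P_n')=o(n^{1/2})$.

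The contribution of sequence $k$ to $P_n-P_n'$ is the difference of the sums of $(g_k-g_k')\circ\theta^i$ over two disjoint intervals of length $\min(x_{n,k},x_{n,k}')$. Hence $n^{-1/2}(P_n-P_n')$ is asymptotically normal with variance
$$
2\sum_k\min(y_k,y_k')\,\|g_k-g_k'\|^2 .
$$
This variance must vanish. Thus $g_k=g_k'$ whenever $y_k$ and $y_k'$ are both positive. By Lemma A.5, the numbers $\rho_j$ with $k_j=k$ then agree as well.

Recall that $\zeta_j=0$ when $y_{k_j}=0$. So there is a single family $(\rho_j)$ such that $\zeta_j=\rho_jy_{k_j}$ at every extreme point. By the Krein–Milman theorem these relations hold throughout $\mathcal K$. Apply Lemmas A.4(iii) and A.5 with $\phi_n=0$, first to $\lfloor nz\rfloor$, which defines all the $g_k$, and then along subsequences on which the direction converges. We obtain
$$
\|\bar F(v)-L(v)\|=o(|v|^{1/2})\quad\text{whenever }|v|\to\infty\text{ and }\lambda\cdot v-\gamma(v)=o(|v|).\tag{A.16}
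$$
Taking $v=\lfloor nz\rfloor$ shows that the $g_k$ depend only on $z$, and not on the choice of $\lambda$.

Finally let $z_n=v_n/|v_n|\to z$, and choose supporting pairs $(z_n,\lambda_n)$. The $\lambda_n$ are bounded for large $n$. So every subsequence has a further one along which $\lambda_n\to\lambda$, where $(z,\lambda)$ is a supporting pair. Along it, if $|w|\asymp|v_n|$ and $\lambda_n\cdot w-\gamma(w)=O(|v_n|^{1/2})$, then $\lambda\cdot w-\gamma(w)=o(|w|)$. Thus (A.16) verifies the hypothesis of Lemma A.3, with $|v_n|$ in place of $n$, and $a(v_n)=o(|v_n|^{1/2})$. Together with (A.16), this proves (3.1). The other assertions follow because $L(v_n)$ is centered and asymptotically normal, with variance $\sum_kv_{n,k}\|g_k\|^2$. ∎

**Proof of Proposition 3.1.** Suppose that $s_A$ is positive with positive probability. Align the $i$th letters of the sequences in $A$ whenever this gives a positive score, and put all other letters in columns of their own. This shows that $\gamma(z)>0$.

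Choose increasing integer vectors $v_n$ with $|v_n|=n$ and $v_n/n\to z$. Since $\mu(v_n)/n\to\gamma(z)$, there is a $k$ such that
$$
\mu(v_n)-\mu(v_n-e_{\{k\}})\ge\gamma(z)/2
$$
for infinitely many $n$. If $|\varepsilon_{k,i}-x_k|\le\delta$, then removing the letter $X_{k,i}$ from its column lowers the score by at most $C\delta$. The optimal score of the remaining letters is independent of $\varepsilon_{k,i}$ and has mean $\mu(v_n-e_{\{k\}})$.

Choose $\delta>0$ with $C\delta\le\gamma(z)/4$. For those $n$ and all $1\le i\le v_{n,k}$, we get $E\{\bar F(v_n)\mid\varepsilon_{k,i}\}\le-\gamma(z)/4$ on the event $|\varepsilon_{k,i}-x_k|\le\delta$. These conditional expectations are projections onto mutually orthogonal subspaces, so
$$
\operatorname{var}F(v_n)\ge v_{n,k}\,P(|\varepsilon_{k,0}-x_k|\le\delta)\,\gamma(z)^2/16 .
$$
By Theorem 3.2, $\sigma^2(z)>0$. ∎
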